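\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Algebroid Landau constants]{Algebroid Landau constants: the leading
coefficient and the displacement of the roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ be the Landau constant for algebroid multifunctions of degree $n$.
Ransford recently proved that $L_n>2^{-15n}n^{-6n}$ and that
$\limsup n^{3/2}L_n\le(3\pi\sqrt3/2)^{1/2}\approx2.857$.
By means of a new construction we show that the latter constant is not sharp,
and we prove that
\[
0.135<\liminf_{n\to\infty}n^{3/2}L_n\le\limsup_{n\to\infty}n^{3/2}L_n<1.54.
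\]
We also show that, if the image of $F$ has inradius $\rho$, then the matching
distance from $F(z)$ to $F(0)$ is at most $C\sqrt n\,\rho$ for $|z|\le1/2$,
which is the best possible order. Finally, we obtain a version of Landau's
theorem in which the degree does not appear at all.
\end{abstract}

\maketitle

\section{Introduction}

We write $\DD$ for the open unit disk, $\TT$ for the unit circle, and $D(w,r)$
for the open disk of centre $w$ and radius $r$. The \emph{inradius} $\rho(S)$ of
a set $S\subset\CC$ is the supremum of the radii of the disks lying in $S$.

Let $a_1,\dots,a_n$ be holomorphic on $\DD$, and put
\[
P(z,w):=w^n+a_1(z)w^{n-1}+\dots+a_n(z).
\]
The map $F$ that assigns to $z$ the roots of $P(z,\cdot)$ is called an
\emph{algebroid multifunction} of degree $n$. Multiplicities are respected
whenever we count, or sum over, the points of $F(z)$. The union of the sets
$F(z)$ is denoted by $F(\DD)$, and the \emph{Landau constant of degree $n$} is
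\[
L_n:=\inf\{\rho(F(\DD)): F\text{ has degree $n$ and }a_1'(0)=1\}.
\]
For $n=1$ this is the classical constant of Landau.

Following earlier work of Lacasse and Ransford \cite{LR00}, Guillot and Ransford
\cite{GR05} proved that $L_n>0$ for every $n$. The behaviour of $L_n$ for large
$n$ is the subject of \cite[Problem~H]{BR18}. In the recent article \cite{Ra26},
which is our starting point, Ransford showed that
\begin{equation}\label{E:old}
L_n>\frac1{2^{15n}n^{6n}}
\quad\text{and}\quad
\limsup_{n\to\infty}n^{3/2}L_n\le\Bigl(\frac{3\pi\sqrt3}2\Bigr)^{1/2}\approx2.857,
\end{equation}
and conjectured that $n^{-3/2}$ is the true order. We are concerned here with two
finer questions: the size of the coefficient of $n^{-3/2}$, and the behaviour of
the individual roots, as opposed to their sum $-a_1$.

Our first result bounds the coefficient from below. In particular it implies
the conjecture.

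\begin{theorem}\label{T:lb}
We have $L_n>n^{-3/2}/18$ for all $n\ge1$, and
\[
\liminf_{n\to\infty}n^{3/2}L_n\ge(20e)^{-1/2}>0.135.
\]
\end{theorem}

The examples behind the upper bound in \eqref{E:old} omit a triangular lattice.
One root is stationed beside each lattice point in a disk, and the other roots
travel together across that disk. Since both the lattice and the division of the
roots are optimized, it is natural to ask whether these examples are
asymptotically extremal. They are far from being so.

\begin{theorem}\label{T:ub}
We have
\[
\limsup_{n\to\infty}n^{3/2}L_n<1.54.
\]
\end{theorem}

In our examples the travelling roots spread out into a cloud that goes well
beyond the stationary ones. A lattice point on the route of the cloud occupies a
root only while the cloud is passing over it.

We turn to the individual roots. The \emph{matching distance} $d(F(z),F(0))$ is
the least $\delta$ such that the points of $F(z)$ can be paired off with those of
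$F(0)$, the two points of each pair being at most $\delta$ apart. The lower bound
in \eqref{E:old} was deduced from the stronger statement \cite[Lemma~2.4]{Ra26}
that
\[
d(F(z),F(0))\le2^{15n-3}n^{6n-1}\rho(F(\DD))\quad(|z|\le1/7).
\]
We find the sharp form of this estimate, together with a companion that is
independent of the degree.

\begin{theorem}\label{T:match}
There are absolute constants $C,c>0$ such that the following hold for every
algebroid multifunction $F$ of degree $n$ on $\DD$, and every $z$ with
$|z|\le1/2$. First,
\begin{equation}\label{E:match}
d(F(z),F(0))\le C\sqrt n\,\rho(F(\DD)).
\end{equation}
Second, if $w\in F(z)\setminus F(0)$, then
\begin{equation}\label{E:free}
\rho(F(\DD))\ge c\Bigl(\sum_{y\in F(0)}\frac1{|y-w|^2}\Bigr)^{-1/2}.
\end{equation}
\end{theorem}

Cauchy's estimate gives $|a_1'(0)|\le2n\max_{|z|=1/2}d(F(z),F(0))$. So, by the
upper bound in \eqref{E:old}, the order $\sqrt n$ in \eqref{E:match} cannot be
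improved.

\section{Proof of Theorem~\ref{T:lb}}\label{S:lb}

As in \cite{Ra26}, we exploit the fact that $\log|P(\cdot,b)|$ is harmonic when
$b\notin F(\DD)$. We use many omitted values at once, the point being that, for
any given $z$, few of them are close to $F(z)$. This principle also underlies the
potential-theoretic method of Eremenko and Sodin, which Cherry and Eremenko
\cite{CE11} used to prove a Landau theorem for holomorphic curves.

For $0\le r<1$, let $\mu_r$ be the average over $|z|=r$ of the counting measure
of $F(z)$. Its total mass is $n$. For $0<r<1$ and $w\notin F(0)$, set
\[
N_r(w):=\frac1{2\pi}\int_0^{2\pi}\log\Bigl|\frac{P(re^{i\theta},w)}{P(0,w)}\Bigr|\,d\theta
=\sum_{z:\,P(z,w)=0}\log^+\frac r{|z|},
\]
the equality being Jensen's formula. The second expression shows that $N_r$ is
non-negative, increases with $r$, and has compact support. The first shows that
$N_r(w)=\int\log|w-y|\,d(\mu_r-\mu_0)(y)$. Hence $N_r$ is integrable for area
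measure $dA$, it is subharmonic off $F(0)$, and
\begin{equation}\label{E:green}
\int\chi\,d\mu_r-\int\chi\,d\mu_0=\frac1{2\pi}\int N_r\,\Delta\chi\,dA
\quad(\chi\in C^\infty(\CC)).
\end{equation}
Off a discrete subset of $\DD$, the roots are given locally by holomorphic
functions $w_1,\dots,w_n$. Changing variables, we obtain, for each Borel set $U$,
\begin{equation}\label{E:area}
\int_UN_r\,dA=\int_\DD\log^+\frac r{|z|}\sum_{j:\,w_j(z)\in U}|w_j'(z)|^2\,dA(z).
\end{equation}

We need two lemmas. The first says that $N_r$ cannot concentrate on a small set.
It rests on a classical isoperimetric inequality: if $\Omega$ is a bounded open
set with smooth boundary, and $G_\Omega(w,y)\sim-\log|w-y|$ is its Green
function, then
\begin{equation}\label{E:torsion}
\int_\Omega G_\Omega(w,y)\,dA(w)\le\tfrac12A(\Omega)\quad(y\in\Omega).
\end{equation}
This follows from Talenti's comparison theorem \cite{Ta76}, applied to the
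equation $-\Delta u=2\pi$.

\begin{lemma}\label{L:tail}
For $0<r<1$ and $t>0$, we have
\[
\int(N_r-t)_+\,dA\le e^{-2t/n}\int N_r\,dA.
\]
\end{lemma}

\begin{proof}
Call the left side $I(t)$. By upper semicontinuity, the set
$F(0)\cup\{N_r\ge t\}$ is compact. Let $\Omega$ be a bounded neighbourhood of it
with smooth boundary. The function $N_r-t-\sum_{y\in F(0)}G_\Omega(\cdot,y)$
extends subharmonically to $\Omega$, and it is non-positive by the maximum
principle. So \eqref{E:torsion} gives $I(t)\le nA(\Omega)/2$. Shrinking $\Omega$,
we get $I(t)\le nA(\{N_r\ge t\})/2$. The right side equals $-nI'(t)/2$ for almost
every $t$, and the lemma follows on integrating.
\end{proof}

The second lemma says that $N_r$ grows quickly with $r$ wherever the roots are
sparse.

\begin{lemma}\label{L:growth}
Suppose that $\rho(F(\DD))<1$. Let $s>1$ and $0<r<R<1$, and put
\[
q:=\frac{s+1}{s-1},\quad K:=\frac{R+r}{R-r},\quad
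\beta(w):=\min\bigl\{1,\,q^2K\mu_r(\overline D(w,1))\bigr\}.
\]
Let $\kappa(y):=\log(s/(|y|-1))$ if $1<|y|<s$, and $\kappa(y):=0$ otherwise.
Then the mean $\widehat N_r(w)$ of $N_r$ over $\partial D(w,s)$ satisfies
\begin{equation}\label{E:growth}
\widehat N_r(w)\le\beta(w)\widehat N_R(w)+q\int\kappa(y-w)\,d\mu_r(y)
\quad(w\in\CC).
\end{equation}
\end{lemma}

\begin{proof}
We may take $w=0$. Put $\alpha:=\mu_r(\overline\DD)$. Since $N_r\le N_R$, we may
assume that $q^2K\alpha<1$. Choose $b\in\DD\setminus F(\DD)$. Let $G$ be the
Green function of $D(0,s)$ with pole $b$, extended by zero, and let $\omega$ be
harmonic measure for $D(0,s)$ at $b$. Then
\[
v(z):=\sum_{y\in F(z)}G(y)=\int\log|P(z,\zeta)|\,d\omega(\zeta)-\log|P(z,b)|
\]
is continuous, non-negative and subharmonic on $\DD$. Its mean $M(r)$ over
$|z|=r$ satisfies $M(r)-v(0)=\int N_r\,d\omega$, and likewise with $R$ in place
of $r$.

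Comparison with the Poisson integral gives $v\le KM(R)$ on $|z|=r$. We use this
bound at the points where $F(z)$ meets $\overline\DD$. They make up a proportion
at most $\alpha$ of the circle. At the other points we have
$v(z)\le\sum_{y\in F(z)}\kappa(y)$, because
\[
G(y)\le\log\frac{s^2-|b||y|}{s(|y|-|b|)}\le\kappa(y)\quad(1<|y|<s).
\]
Therefore $M(r)\le K\alpha M(R)+\int\kappa\,d\mu_r$. As $v(0)\ge K\alpha v(0)$,
we deduce that
\[
\int N_r\,d\omega\le K\alpha\int N_R\,d\omega+\int\kappa\,d\mu_r.
\]
The density of $\omega$ with respect to normalized arclength lies between $1/q$
and $q$, so \eqref{E:growth} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lb}]
Suppose that $\rho(F(\DD))<1$, and set $T(r):=(2/\pi)\int N_r\,dA$. In the
notation of Lemma~\ref{L:growth},
\[
\int\beta\,dA\le\pi q^2Kn,
\qquad
\int\kappa\,dA\le2\pi\int_0^s(x+1)\log\frac sx\,dx=\frac\pi2(s^2+4s).
\]
Also, $\beta(w)\widehat N_R(w)$ is at most $t\beta(w)$ plus the mean of
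$(N_R-t)_+$ over $\partial D(w,s)$. We take $t=(n/2)\log16$, integrate
\eqref{E:growth} over $\CC$, and apply Lemma~\ref{L:tail}. The result is
\begin{equation}\label{E:rec}
T(r)\le\frac{T(R)}{16}+q^2Kn^2\log16+qn(s^2+4s).
\end{equation}

Fix $r_*\in(0,1)$, and let $r_j:=r_*\exp(-4^{-j}/2)$ for $j\ge0$. For the pair
$(r_j,r_{j+1})$, the value of $K$ is
\[
K_j=\coth\Bigl(\frac3{16}4^{-j}\Bigr)\le\frac{16}34^j+\frac1{16}4^{-j}.
\]
Thus $(\log16)\sum_j16^{-j}K_j\le(64/9+4/63)\log16<20$. Since
$T(r_j)\le T(r_*)<\infty$, iteration of \eqref{E:rec} yields
\[
T(r_0)\le20q^2n^2+\tfrac{16}{15}q(s^2+4s)n.
\]
On the other hand, $\sum_j|w_j'|^2\ge|a_1'|^2/n$, and $|a_1'|^2$ is subharmonic,
so \eqref{E:area} gives $T(r_0)\ge r_0^2|a_1'(0)|^2/n$. Letting $r_*\to1$, we
arrive at
\[
|a_1'(0)|^2\le20eq^2n^3+\tfrac{16}{15}eq(s^2+4s)n^2.
\]
By scaling, the right side is an upper bound for $L_n^{-2}$. For $s=4$ it is less
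than $306n^3<18^2n^3$, which proves the first assertion. For the second, divide
by $n^3$, let $n\to\infty$, and then let $s\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{T:ub}}

Define
\[
\Psi(w):=\tfrac12(|w|^2-1)-\log|w|\quad(|w|\ge1),
\qquad\Psi(w):=0\quad(|w|\le1).
\]
This is a non-decreasing function of $|w|$. Our first lemma reduces the
construction of examples to a problem about a single harmonic function.

\begin{lemma}\label{L:construct}
Let $m>0$ and $a\ne0$. Let $g$ be holomorphic on $\{|\xi|>1\}$, with
$g(\xi)=a/\xi+O(|\xi|^{-2})$ at infinity, and let $h$ be a polynomial. Suppose
that the function
\[
V(\xi):=\Re\bigl(g(\xi)+h(\xi)\bigr)-m\log|\xi|
\]
has the following properties:
\begin{enumerate}
\item[(i)] $\liminf_{|\xi|\downarrow1}V(\xi)\ge0$;
\item[(ii)] $V+\Psi<0$ on some piecewise smooth Jordan curve $\Gamma$ whose
interior contains $\overline\DD$.
\end{enumerate}
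Then
\[
\limsup_{n\to\infty}n^{3/2}L_n\le
\Bigl(\frac{2\pi}{3\sqrt3}\Bigr)^{1/2}\frac{(1+m)^{3/2}}{|a|}.
\]
\end{lemma}

\begin{proof}
Fix $t>1$, and choose $M>t$ with $\Gamma\subset D(0,M)$. Add to $h$ a positive
constant small enough to preserve (ii). By (i), we then have $V>0$ on a circle
$\gamma$ about the origin that lies inside $\Gamma$ and has radius in $(1,t)$.

Given a large integer $n$, put $k:=n/(t^2+m)$. Let $\Lambda$ be a triangular
lattice whose Voronoi cells have area $\pi/k$. These cells are regular hexagons,
and computing their circumradius gives
\begin{equation}\label{E:lattice}
\rho(\CC\setminus\Lambda)=\Bigl(\frac{2\pi}{3\sqrt3\,k}\Bigr)^{1/2}.
\end{equation}
Set
\[
E:=\Lambda\cap\overline D(0,t),\qquad l:=n-\#E,\qquad
\Pi(w):=\prod_{b\in\Lambda,\ t<|b|\le M}\Bigl(1-\frac wb\Bigr).
\]
Since $\#E\sim kt^2$, we have $l/k\to m$ as $n\to\infty$. The quantity
$k^{-1}\log|\Pi(w)|$ is a Riemann sum for
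\[
\frac1\pi\int_{t<|b|\le M}\log\Bigl|1-\frac wb\Bigr|\,dA(b)
=\int_t^M2r\log^+\frac{|w|}r\,dr,
\]
which vanishes for $|w|\le t$ and never exceeds $\Psi(w)$. It follows that
$k^{-1}\log|\Pi|\to0$ locally uniformly on $D(0,t)$, and that
$k^{-1}\log|\Pi|\le\Psi+o(1)$ uniformly on $D(0,M)$. (For the latter, majorize the
integrand by $\log\max\{|1-w/b|,\epsilon\}$. This function is uniformly
continuous, and the integral increases by at most $M^2\epsilon^2/2$.)

For $z\in\DD$, consider the two functions of $\xi$ given by
\[
f_0(\xi):=\xi^le^{-kg(\xi)}\quad\text{and}\quad
f_1(\xi):=\Pi(z\xi)e^{kh(\xi)}.
\]
Near $\gamma\cup\Gamma$ we have
$k^{-1}\log|f_1/f_0|=V(\xi)+k^{-1}\log|\Pi(z\xi)|+o(1)$. Moreover
$\Psi(z\xi)\le\Psi(\xi)$. Hence, for all large $n$,
\begin{equation}\label{E:small}
|f_0/f_1|\le e^{-ck}\ \text{ near }\gamma,
\qquad
|f_1/f_0|\le e^{-ck}\ \text{ near }\Gamma.
\end{equation}
Here $c>0$ and the two neighbourhoods are independent of $n$ and $z$.

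We now glue $f_0$ and $f_1$ into a polynomial, by the small-norm argument familiar
from Riemann--Hilbert problems (see e.g.\ \cite{De99}). Consider the equations
\begin{align*}
U_0(\xi)&=1-\frac1{2\pi i}\int_\Gamma
 \frac{f_1(\zeta)U_1(\zeta)}{f_0(\zeta)}\,\frac{d\zeta}{\zeta-\xi}
 &&(\xi\notin\Gamma),\\
U_1(\xi)&=\frac1{2\pi i}\int_\gamma
 \frac{f_0(\zeta)U_0(\zeta)}{f_1(\zeta)}\,\frac{d\zeta}{\zeta-\xi}
 &&(\xi\notin\gamma).
\end{align*}
Regard them first as a linear system for $(U_0|_\gamma,U_1|_\Gamma)$ in
$C(\gamma)\times C(\Gamma)$. As the curves are disjoint, \eqref{E:small} shows
that the integral operators have norm $O(e^{-ck})$. So the Neumann series
provides a solution that is uniformly bounded and holomorphic in $z$. The
equations then define $U_0$ off $\Gamma$ and $U_1$ off $\gamma$. The function
$f_1U_1/f_0$ is holomorphic and $O(e^{-ck})$ on a fixed neighbourhood of
$\Gamma$. Moving the contour away from $\xi$ if necessary, we see that
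\begin{equation}\label{E:U0}
U_0=1+O(e^{-ck})\quad\text{uniformly for }\xi\notin\Gamma\text{ and }z\in\DD.
\end{equation}
Define
\[
p(z,\xi):=
\begin{cases}
f_1U_1&\text{inside }\gamma,\\
f_0U_0+f_1U_1&\text{between $\gamma$ and $\Gamma$},\\
f_0U_0&\text{outside }\Gamma.
\end{cases}
\]
By Cauchy's formula, the inner boundary value of $U_1$ on $\gamma$ minus the
outer one is $f_0U_0/f_1$. The corresponding jump of $U_0$ on $\Gamma$ is
$-f_1U_1/f_0$. Thus the three pieces fit together to form an entire function
of~$\xi$. Its expansion at infinity shows that it is a polynomial,
\[
p(z,\xi)=\xi^l+p_1(z)\xi^{l-1}+\dots+p_l(z),
\qquad p_1(z)=-ka+O(e^{-ck}),
\]
and the $p_j$ are holomorphic on $\DD$. Consequently
\[
P_0(z,w):=z^lp(z,w/z)\prod_{b\in E}(w-b)
\]
is a monic polynomial in $w$ of degree $n$, with coefficients holomorphic on
$\DD$.

Let $b\in\Lambda\setminus E$ and $0<|z|<1$, and put $\xi:=b/z$. Then $|\xi|>t$,
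so $\xi$ is outside $\gamma$. If $|b|>M$, then $\xi$ is also outside $\Gamma$. If
$|b|\le M$, then $f_1(\xi)=0$. In either case \eqref{E:U0} gives
$|p(z,\xi)|\ge|f_0(\xi)|/2$, where we use boundary values if $\xi\in\Gamma$. Hence
\[
|z^lp(z,b/z)|\ge\tfrac12\exp\Bigl(-k\sup_{|\xi|\ge t}|g(\xi)|\Bigr).
\]
It follows that, for fixed $n$, the function $P_0$ is bounded away from zero on
$\DD\times(\Lambda\setminus E)$. It vanishes on $\DD\times E$. As in
\cite[Lemma~3.1]{Ra26}, we now add a small constant $\epsilon>0$. Then
$P:=P_0+\epsilon$ has no zeros on $\DD\times\Lambda$, so the associated
multifunction $F$ omits $\Lambda$.

For this $F$ we have $a_1(z)=zp_1(z)-\sum_{b\in E}b$, whence
$a_1'(0)=-ka+o(1)$. Dividing $F$ by $a_1'(0)$ and using \eqref{E:lattice}, we get
\[
L_n\le\Bigl(\frac{2\pi}{3\sqrt3}\Bigr)^{1/2}\frac{k^{-3/2}}{|a|+o(1)}.
\]
It remains to substitute $k=n/(t^2+m)$, let $n\to\infty$, and let $t\to1$.
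\end{proof}

The second lemma supplies a good choice of $V$.

\begin{lemma}\label{L:choice}
The hypotheses of Lemma~\ref{L:construct} can be satisfied with $m<3.65$ and
$|a|>7.162$.
\end{lemma}

\begin{proof}
We use the coordinate $\xi=e^\tau$, where $\tau=x+iy$. Put $\lambda:=5.76$ and
$R:=4/3$. On the half-disk $\{|\tau|\le R,\ x>0\}$, our function $V$ will be close
to the real part of
\[
W(\tau):=\lambda/\tau-6.32\,\tau-0.54\,\tau^3.
\]

We first check that, for some $c>0$,
\begin{equation}\label{E:arc}
\Re W(\tau)+\Psi(e^\tau)\le-cx\quad(|\tau|=R,\ x\ge0).
\end{equation}
On this semicircle we have $\Re W=-x(0.2+2.16x^2)$ and
$\Psi(e^\tau)=x^2+x^3u(x)$, where $u(x):=(e^{2x}-1-2x-2x^2)/(2x^3)$. So we must
show that
\[
\psi(x):=x^2u(x)-2.16x^2+x-0.2
\]
is negative on $[0,R]$. The function $u$ has positive Taylor coefficients, so it
is increasing and convex there. Also $u(1/2)<0.874$ and $u(4/3)<1.513$. On
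$[0,1/2]$, therefore, $\psi(x)\le-1.28x^2+x-0.2<0$. On $[1/2,4/3]$, convexity
gives $u(x)\le0.49+0.77x$, whence
\[
\psi(x)\le0.77x^3-1.67x^2+x-0.2.
\]
This cubic is decreasing at $1/2$, so its maximum on the interval occurs at an
endpoint. Its values at both endpoints are less than $-0.01$. This proves
\eqref{E:arc}.

Next we extend the model around the circle. Note that
\[
W'(iy)=\lambda/y^2-6.32+1.62y^2,\qquad W'(\pm iR)=-0.2.
\]
Given $\epsilon>0$, choose a positive, even, continuous function $\sigma$ on
$\{R\le|y|\le\pi\}$ with $\sigma(R)=0.2$ and $\int\sigma\,dy<\epsilon$. Let
$S(\xi):=\lambda\xi/(\xi-1)^2$, so that $S(e^{iy})=-\lambda/(2-2\cos y)$. On the
compact set $X:=\TT\cup\exp(\overline D(0,R))$, define $\phi$ by
\begin{align*}
\phi(e^\tau)&:=S(e^\tau)+W'(\tau)&&(|\tau|\le R),\\
\phi(e^{iy})&:=S(e^{iy})-\sigma(y)&&(R\le|y|\le\pi).
\end{align*}
The poles at $\tau=0$ cancel. Thus $\phi$ is continuous on $X$ and holomorphic in
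its interior, and $\phi(1/\overline\xi)=\overline{\phi(\xi)}$.

Mergelyan's theorem \cite[Chapter~II]{Ga69} states that, if a compact set has
finitely many complementary components, then each function continuous on the set
and holomorphic in its interior is a uniform limit of rational functions. By
Runge's theorem, the poles can be confined to one chosen point in each component.
The complement of $X$ in the sphere has two components, containing $0$ and
$\infty$ respectively. So there is a Laurent polynomial
$Q(\xi)=\sum_jc_j\xi^j$ such that
\[
|Q-\phi|<\min\{\epsilon,\ c/2,\ \min\sigma\}\quad\text{on }X.
\]
Averaging $Q(\xi)$ with $\overline{Q(1/\overline\xi)}$, we can arrange that
$c_{-j}=\overline{c_j}$. Now set
\[
g(\xi):=\frac\lambda{\xi-1}+\sum_{j<0}\frac{c_j}j\xi^j,\qquad
h(\xi):=\frac\lambda2+\sum_{j>0}\frac{c_j}j\xi^j,\qquad m:=-c_0,
\]
so that $a=\lambda-c_{-1}$.

The resulting function $V$ is the sum of $(\lambda/2)\Re((\xi+1)/(\xi-1))$, which
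is positive for $|\xi|>1$, and a harmonic function on $\CC\setminus\{0\}$ that
vanishes on $\TT$. This proves (i), and shows that $V=0$ on $\TT\setminus\{1\}$.

For (ii), observe that $\partial_xV(e^\tau)=\Re(Q-S)(e^\tau)$. The function
$V(e^\tau)-\Re W(\tau)$ is harmonic for $|\tau|\le R$, it vanishes when $x=0$, and
its $x$-derivative is $\Re(Q-\phi)<c/2$. By \eqref{E:arc}, it follows that
$V+\Psi<0$ at the points with $|\tau|=R$ and $x>0$. On the closed arc where $x=0$
and $R\le|y|\le\pi$, we have $\partial_xV=\Re(Q-\phi)-\sigma<0$. Since
$\Psi(e^\tau)=O(x^2)$, we also have $V+\Psi<0$ at all points with $x>0$ that are
close enough to this arc. Hence, if $x_0>0$ is small, then (ii) holds for the
curve $\Gamma$ given by
\[
x=\max\Bigl\{x_0,\sqrt{(R^2-y^2)_+}\Bigr\}\quad(|y|\le\pi).
\]

Finally, we compute $m$ and $a$ from the Fourier coefficients of $\phi$. As
$\epsilon\to0$,
\begin{align*}
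m&\to-\frac1\pi\lim_{\delta\downarrow0}
\Bigl(\int_\delta^RW'(iy)\,dy-\frac\lambda2\cot\frac\delta2\Bigr)\\
&=\frac1\pi\Bigl(\frac\lambda R+6.32R-0.54R^3\Bigr)=\frac{172}{15\pi}=3.64995\dots
\end{align*}
Likewise, $a-m=\lambda+c_0-c_{-1}$ tends to
\[
\frac\lambda2+\frac1\pi\int_0^RW'(iy)(1-\cos y)\,dy.
\]
To six places, the integrals of $(1-\cos y)y^j$ over $[0,R]$ for $j=-2,0,2$ are
$0.634889$, $0.361395$ and $0.378809$. So this limit is $3.5123\dots$, and
$a\to7.1623\dots$. Any sufficiently small $\epsilon$ will therefore do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ub}]
By Lemmas~\ref{L:construct} and~\ref{L:choice},
\[
\limsup_{n\to\infty}n^{3/2}L_n\le
\Bigl(\frac{2\pi}{3\sqrt3}\Bigr)^{1/2}\frac{4.65^{3/2}}{7.162}
=1.5395\ldots<1.54.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:match}}

We return to the notation of \S\ref{S:lb}. The letter $C$ denotes absolute
constants, not always the same. By scaling, it suffices to assume that
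$\rho(F(\DD))<1$, and to prove \eqref{E:match} and \eqref{E:free} with $1$ in
place of $\rho(F(\DD))$.

For a non-empty set $\Sigma\subset\CC$, write
$\Sigma(t):=\{w:\dist(w,\Sigma)<t\}$. The following lemma says that, if $F(0)$ is
sparse near $\Sigma$, then there is little movement of roots there. Its proof is
an iteration over scales in the manner of De Giorgi.

\begin{lemma}\label{L:local}
There are absolute constants $\eta_0>0$ and $\delta_0\ge16$ with the following
property. Suppose that $\rho(F(\DD))<1$, that $\delta\ge\delta_0$, and that
\[
\sum_{y\in F(0)}\frac1{\dist(y,\Sigma)^2+\delta^2}\le\eta\le\eta_0.
\]
Then
\[
\int_{\Sigma(\delta)}N_{3/4}\,dA\le4\eta\delta^4
\quad\text{and}\quad
\mu_r(\Sigma(\delta/2))\le C\eta\delta^2\quad(r\le3/4).
\]
\end{lemma}

\begin{proof}
Let $t\ge16$ and $0<R<1$, and suppose that
\[
t^{-2}\mu_0(\Sigma(t))+t^{-4}\int_{\Sigma(t)}N_R\,dA\le Z.
\]
Mollifying the indicator function of $\Sigma(3t/4)$, we obtain a smooth function
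$\chi$ with $1_{\Sigma(t/2)}\le\chi\le1_{\Sigma(t)}$ and
$|\Delta\chi|\le Ct^{-2}1_{\Sigma(t)}$. By \eqref{E:green},
\begin{equation}\label{E:mass}
\mu_r(\Sigma(t/2))\le Ct^2Z\quad(r\le R).
\end{equation}
Since the potential of $\mu_R$ is subharmonic, we also have
\[
N_R(w)\le\frac4{\pi t^2}\int_{D(w,t/2)}N_R\,dA
+\sum_{y\in F(0)}\log^+\frac{t/2}{|w-y|}.
\]
By Minkowski's inequality, this implies that
\begin{equation}\label{E:L2}
\|N_R\|_{L^2(\Sigma(t/2))}
\le\frac Ct\int_{\Sigma(t)}N_R\,dA+Ct\,\mu_0(\Sigma(t))\le Ct^3Z.
\end{equation}

Let $0<r<R$. Apply Lemma~\ref{L:growth} with $s=2$, and integrate over
$U:=\Sigma(t/4+2)$. Closed disks of radius $2$ with centres in $U$ lie in
$\Sigma(t/2)$. So \eqref{E:mass} shows that the last term of \eqref{E:growth}
contributes at most $Ct^2Z$, and that
\[
\int_U\beta^2\,dA\le\int_U\beta\,dA\le\frac{Ct^2Z}{R-r}.
\]
Similarly, \eqref{E:L2} gives $\|\widehat N_R\|_{L^2(U)}\le Ct^3Z$. As
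$\int_{\Sigma(t/4)}N_r\,dA\le\int_U\widehat N_r\,dA$, the Cauchy--Schwarz
inequality yields
\begin{equation}\label{E:step}
(t/4)^{-4}\int_{\Sigma(t/4)}N_r\,dA
\le C_1\Bigl(\sqrt{\frac Z{R-r}}+\frac1{t^2}\Bigr)Z,
\end{equation}
with $C_1$ an absolute constant. Set $\delta_0:=\max\{16,2\sqrt{C_1}\}$ and
$\eta_0:=(32C_1)^{-2}$. If $t\ge\delta_0$ and $r=R-16C_1^2Z$, then the right side
of \eqref{E:step} is at most $Z/2$.

Now let $t_j:=4^j\delta$ and $A_j:=t_j^{-2}\mu_0(\Sigma(t_j))$. Summing a
geometric series for each point of $F(0)$, we find that
$\sum_{j\ge0}A_j\le3\eta$. Choose $J\ge1$ so large that
$t_J^{-4}\int N_{7/8}\,dA\le\eta$. Put $Y_J:=\eta$ and $R_J:=7/8$, and define,
for $j=J,\dots,1$,
\[
Z_j:=A_j+Y_j,\qquad Y_{j-1}:=Z_j/2,\qquad R_{j-1}:=R_j-16C_1^2Z_j.
\]
Then $\sum Z_j\le4\eta+\frac12\sum Z_j$, so $\sum Z_j\le8\eta$. In particular
$R_0\ge3/4$ and $Y_0\le4\eta$. By \eqref{E:step} and downward induction,
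$t_j^{-4}\int_{\Sigma(t_j)}N_{R_j}\,dA\le Y_j$ for every $j$. The case $j=0$ gives
the first conclusion, and the second then follows from \eqref{E:mass}.
\end{proof}

We deduce a bound for the net number of roots that cross a boundary.

\begin{lemma}\label{L:flux}
Suppose that $\rho(F(\DD))<1$ and $|z_1|\le1/2$. Let $\Omega$ be a closed set,
and let $\Sigma$ be a non-empty set containing $\partial\Omega$. If
$\delta\ge\delta_0$ and
\[
\sum_{y\in F(0)\cup F(z_1)}\frac1{\dist(y,\Sigma)^2+\delta^2}\le\eta\le\eta_0,
\]
where the sum has $2n$ terms, then
\[
\bigl|\#(F(z_1)\cap\Omega)-\#(F(0)\cap\Omega)\bigr|\le C\eta\delta^2.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be obtained by mollifying $1_\Omega$ at scale $\delta/4$. Then
$0\le\chi\le1$, $|\nabla\chi|\le C/\delta$ and $|\Delta\chi|\le C/\delta^2$. Off
$\Sigma(\delta/2)$, we have $\chi=1_\Omega$ and its derivatives vanish. Put
$f(z):=\sum_{y\in F(z)}\chi(y)$. At most $2\eta\delta^2$ points of
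$F(0)\cup F(z_1)$ lie in $\Sigma(\delta/2)$, so it is enough to show that
$|f(z_1)-f(0)|\le C\eta\delta^2$.

By \eqref{E:green} and Lemma~\ref{L:local}, the value $f(0)$ is within
$C\eta\delta^2$ of the mean of $f$ over $D(0,1/8)$. The same reasoning, applied
to $z\mapsto F(z_1+z/2)$, shows that $f(z_1)$ is within $C\eta\delta^2$ of the
mean over $D(z_1,1/8)$. As $f$ is smooth off a discrete set, the two means differ
by at most $C\int_D|\nabla f|\,dA$, where $D:=D(0,5/8)$. Let $\sum'$ denote
summation over those $j$ for which $w_j(z)\in\Sigma(\delta/2)$. Then
\[
\int_D|\nabla f|\,dA\le\frac C\delta
\Bigl(\int_D{\sum}'1\,dA\Bigr)^{1/2}\Bigl(\int_D{\sum}'|w_j'|^2\,dA\Bigr)^{1/2}.
\]
By Lemma~\ref{L:local} and \eqref{E:area}, the integrals on the right are at most
$C\eta\delta^2$ and $C\eta\delta^4$ respectively. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:match}]
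We start with \eqref{E:free}. Let $\eta:=\sum_{y\in F(0)}|y-w|^{-2}$. We have to
bound $\eta$ below, so we may suppose that $\eta<\min\{\eta_0,\delta_0^{-2}\}$.
Then $F(0)$ does not meet $D(w,\delta_0)$, and $N_{3/4}$ is subharmonic there.
Lemma~\ref{L:local}, with $\Sigma=\{w\}$ and $\delta=\delta_0$, gives
\[
\log(3/2)\le N_{3/4}(w)\le4\eta\delta_0^2/\pi,
\]
which is a bound of the required kind.

We now prove \eqref{E:match}. Suppose that $|z_1|\le1/2$ and that
$d(F(z_1),F(0))>H:=B\sqrt n$, where $B\ge\max\{84,140/\eta_0\}$. We shall show
that $B\le C$.

By Hall's marriage theorem, there is a sub-multiset $S$ of $F(z_1)$ such that
fewer than $\#S$ points of $F(0)$ lie at distance at most $H$ from $S$. Let
$\phi:=\dist(\cdot,S)$. For $0\le t\le H$, put
\[
\nu(t):=\#\{y\in F(z_1):\phi(y)\le t\}-\#\{y\in F(0):\phi(y)\le t\}.
\]
List the values in $(0,H]$ taken by $\phi$ on $F(z_1)$ as $s_1\le s_2\le\cdots$,
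and those taken on $F(0)$ as $s_1'\ge s_2'\ge\cdots$. The choice of $S$ implies
that
\begin{equation}\label{E:hall}
\nu(t)\ge1+\#\{i:s_i\le t\}+\#\{i:s_i'>t\}.
\end{equation}

We look for a level $t$ near which there are few roots, compared with $\nu(t)$.
Let $I$ be the set of those $t\in[H/3,2H/3]$ whose distance from each $s_{2^k}$
and each $s'_{2^k}$ exceeds $2^{k/2}$. The excluded intervals have total length at
most $4\sum_{2^k\le n}2^{k/2}<14\sqrt n$, so $I$ has measure at least $H/6$.

Let $t\in I$ and $2^k\le i<2^{k+1}$. If $t>s_{2^k}$, then $\nu(t)\ge2^k$ by
\eqref{E:hall}. Otherwise $s_i-t\ge2^{k/2}$. In both cases,
\[
(s_i-t)^2+\nu(t)\ge\max\{(s_i-t)^2,\ i/2\}.
\]
Hence the integral of $1/((s_i-t)^2+\nu(t))$ over $I$ is at most $4\sqrt{2/i}$.
By symmetry the same is true of $s_i'$, and the sum of all these integrals is at
most $16\sqrt{2n}$. The remaining points $y$ of $F(0)\cup F(z_1)$ satisfy
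$|\phi(y)-t|\ge H/3$ for $t\in I$. Averaging over $I$, we find $t$ such that
\[
\sum_{y\in F(0)\cup F(z_1)}\frac1{(\phi(y)-t)^2+\nu(t)}
\le\frac{96\sqrt2}B+\frac{18}{B^2}\le\frac{140}B.
\]

Take $\Omega:=\{\phi\le t\}$, $\Sigma:=\{\phi=t\}$ and
$\delta:=\delta_0\sqrt{\nu(t)}$. Since $\dist(y,\Sigma)\ge|\phi(y)-t|$, we may
apply Lemma~\ref{L:flux} with $\eta=140/B$. It gives
$\nu(t)\le C\delta_0^2\nu(t)/B$. As $\nu(t)\ge1$, we conclude that
$B\le C\delta_0^2$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T:match} applies to the eigenvalues of a holomorphic matrix function
$M$ on $\DD$. By Schur's inequality, the sum in \eqref{E:free} is then at most
$\|(M(0)-w)^{-1}\|_2^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. So, if
$w$ is an eigenvalue of some $M(z)$ with $|z|\le1/2$, but not of $M(0)$, then the
eigenvalues of $M$ sweep out a disk of radius $c/\|(M(0)-w)^{-1}\|_2$, whatever
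the size of the matrices.

We have not been able to prove that $n^{3/2}L_n$ converges, still less to
identify its limit. Neither of our two constants is claimed to be optimal. Rough
calculations, which do not amount to a proof, suggest that other choices of $V$
in Lemma~\ref{L:construct} cannot bring $1.54$ much below $1.52$. The argument of
\S\ref{S:lb} is visibly more wasteful, and we expect the truth to lie nearer the
upper end of the interval.

\end{document}
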